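\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,xspace,algorithm,algpseudocode,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\rosc}{\textsf{ROSC}\xspace}
\newcommand{\bcip}{\textsf{BCIP}\xspace}
\newcommand{\gst}{\textsf{GST}\xspace}
\newcommand{\nwst}{\textsf{NWST}\xspace}
\newcommand{\algro}{\textsf{ALG-RO}\xspace}
\newcommand{\Sample}{\textsf{Sample}\xspace}
\newcommand{\Repair}{\textsf{Repair}\xspace}

\title{Random Order Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online covering with $n$ elements and $m$ requests that are fixed by an adversary but arrive in random order. In the Random Order Submodular Cover problem, each request is a monotone submodular function that must be covered on arrival. We give a polynomial time $O(\log\frac{2}{\eps}\cdot\log mn)$-competitive algorithm, where $\eps$ is the least positive marginal value.

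For the special case of covering integer programs with box constraints we obtain an $O(\log mn)$-competitive algorithm, with no dependence on the coefficients. This answers a question of Gupta, Kehne and Levin~\cite{GKL21}. The ratio is best possible when $m$ and $n$ are polynomially related, unless $\mathsf{P}=\mathsf{NP}$.

Both results follow from one reduction, which also applies to network design. In random order it gives ratio $O(\log^2 n\log m)$ for Group Steiner Tree and $O(\log n)$ for Node-Weighted Steiner Tree. In these parameters, both match the best known offline ratios.
\end{abstract}

\section{Introduction}

In an online covering problem, requirements are revealed one at a time, and each must be met at once by purchases that cannot be undone. Not knowing the future typically costs a logarithmic factor on top of the offline approximation ratio. For set cover with $n$ sets and $m$ items to be covered, the offline ratio is $O(\log m)$. The best polynomial time online ratio is $\Theta(\log m\log n)$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{AAABN09,Korman04}.

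Gupta, Kehne and Levin~\cite{GKL21} showed that this loss disappears when the requirements arrive in random order. Their LearnOrCover algorithm is $O(\log mn)$-competitive for set cover, and for covering integer programs with unbounded variables. They left open whether the same holds when the variables have upper bounds, also called box constraints. Such bounds are needed whenever a resource is in limited supply. They also showed that the loss does not disappear entirely for submodular requirements.

In this paper we settle the question on box constraints, and give an algorithm for submodular requirements whose ratio has the form of their lower bound. Our starting point is the analysis of Minimum Latency Submodular Cover by Im, Nagarajan and van der Zwaan~\cite{INZ}, which builds on Azar and Gamzu~\cite{AG11}. There, the gain of each step is divided by the requirement that is still unmet, and the sum of these \emph{normalized gains} is bounded from both sides. We use this argument to show that a single random purchase either makes a request cheap to complete, or exposes an expensive inequality that our fractional solution violates.

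\subsection{Problem Definitions}

Our problems share the following format. A ground set $V$ of $n$ elements with costs $c_v>0$ is known in advance. A solution is a vector $z\in\mathbb{Z}_+^V$, of cost $c(z)=c\cdot z$. We identify sets with their indicator vectors. A \emph{request} is a non-empty family $F\subseteq\mathbb{Z}_+^V$ that is closed under increasing coordinates.

An adversary fixes $m$ requests, which then arrive in uniformly random order. The algorithm does not know $m$. It starts from the zero vector, and when $F$ arrives it must add to its vector so that the result lies in $F$. Let $z^*$ be a cheapest vector that lies in all requests, and let $\opt=c(z^*)$. An algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot\opt$. We assume $m,n\ge2$.

\medskip\noindent
\textbf{Random Order Submodular Cover (\rosc):} A request is a monotone submodular function $f:2^V\to[0,1]$ with $f(V)=1$, given by a value oracle. It is met when the set $S$ of purchased elements has $f(S)=1$. We are given $\eps\in(0,1]$ such that every positive marginal value of every request is at least $\eps$. Set cover is the case $\eps=1$.

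\medskip\noindent
\textbf{Covering Integer Programs with Box Constraints (\bcip):} Each variable has a known positive integer bound $u_v$. A request is a constraint $\sum_v s_vz_v\ge1$ with $s\ge0$, and the solution must obey $z\le u$. To fit our format, we write the request as $\sum_v s_v\min\{z_v,u_v\}\ge1$ and report $\min\{z,u\}$. With $u\equiv1$ this is a special case of \rosc, in which $\eps$ can be exponentially small.

\medskip\noindent
\textbf{Group Steiner Tree (\gst):} We are given a metric on $n$ points with a root $r$. A request is a group of points, at least one of which must be connected to $r$. The cost is the total length of the purchased edges.

\medskip\noindent
\textbf{Node-Weighted Steiner Tree (\nwst):} We are given a connected graph on $V$ with a root $r$. The requests are distinct terminals. Each must be joined to $r$ by a path of purchased vertices.

\subsection{Our Results and Techniques}

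All our algorithms are randomized and run in polynomial time. We begin with general submodular requests.

\begin{theorem}\label{thm:rosc}
Random Order Submodular Cover has an $O(\log\frac2\eps\cdot\log mn)$-competitive algorithm.
\end{theorem}

The best earlier bound known to us is the adversarial order ratio $O(\log n\cdot\log\frac m\eps)$ of Gupta and Levin~\cite{GL20}. For polynomially related $m$ and $n$, that ratio is $O(\log n\log\frac2\eps+\log^2n)$, and Theorem~\ref{thm:rosc} removes the second term. A product of two logarithms is unavoidable. When each request is a batch of $1/\eps$ set cover constraints, polynomial time algorithms have ratio $\Omega(\log m\cdot\log\frac1\eps)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{GKL21}.

\medskip
For linear constraints we eliminate the dependence on $\eps$.

\begin{theorem}\label{thm:cip}
Covering Integer Programs with Box Constraints have an $O(\log mn)$-competitive algorithm in random order.
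\end{theorem}

This resolves the question from~\cite{GKL21} and improves on the $O(\log m\log n)$ ratio for adversarial order~\cite{GN14}. Even offline, a ratio of $o(\log m)$ would imply $\mathsf{P}=\mathsf{NP}$~\cite{DS14}.

To see the difficulty, recall how LearnOrCover works. It maintains a fractional guess of the optimum, and buys a small random sample of this guess in each step. The analysis needs such a sample to lower, in proportion to its size, the cost of completing any request that the guess satisfies. With box constraints this is false. Consider $kz_0+z_1+\dots+z_k\ge k$ over binary variables, where $z_0$ is the cheapest. A guess that sets $z_1,\dots,z_k$ to one satisfies the request, yet the completion cost does not move until all $k$ of these variables are bought.

We make two changes. First, we buy large samples rarely, in place of small samples often. Second, we measure a request by the cheapest completion that a \emph{repair procedure} has found for it, and not by its optimal completion cost. The procedure must justify what it spends by returning a violated inequality of comparable value. Violated inequalities drive the learning, and their total value is $O(\log n)\cdot\opt$. If sampling loses a factor $\sigma$ and repair loses a factor $\rho$, we obtain the ratio $O(\sigma\log m+\rho\log n)$; see Theorem~\ref{thm:main}. The first term is what repeated sampling would pay offline.

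For \rosc, the repair procedure examines the normalized gains of the remaining elements. If the guess has large normalized gain, it takes the next element of the sample at no charge. Otherwise it has found a violated inequality, and it buys an element greedily. One bound on the total normalized gain controls both the size of the sample and the cost of the greedy purchases. For \bcip, the normalized gains are the coefficients of Knapsack Cover inequalities, and both losses become constant.

\medskip
Our last two results concern network design.

\begin{theorem}\label{thm:gst}
Group Steiner Tree has an $O(\log^2n\log m)$-competitive algorithm in random order.
\end{theorem}

This equals the offline ratio of Garg, Konjevod and Ravi~\cite{GKR00}, so any improvement would also improve the offline problem. The ratio known for adversarial order is $O(\log^3n\log m)$~\cite{AAABN06}.

\begin{theorem}\label{thm:nwst}
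Node-Weighted Steiner Tree has an $O(\log n)$-competitive algorithm in random order.
\end{theorem}

The offline problem contains set cover~\cite{KR95}, so this is tight up to a constant unless $\mathsf{P}=\mathsf{NP}$. For adversarial order the ratio is $O(\log n\log m)$~\cite{BEV25}.

\subsection{Previous Work}

Wolsey~\cite{Wolsey82} analyzed the greedy algorithm for offline submodular cover, using the inequalities that appear in Section~\ref{sec:rosc}. Azar and Gamzu~\cite{AG11} introduced normalized gains for Submodular Ranking and proved Claim~\ref{cl:log} below. Im et al.~\cite{INZ} gave the two-sided counting argument that we follow, and extended it to metrics and to stochastic elements. These papers do not consider online arrivals.

Knapsack Cover inequalities are due to Carr, Fleischer, Leung and Phillips~\cite{CFLP00}. Kolliopoulos and Young~\cite{KY05} used them in an offline $O(\log m)$-approximation for \bcip. Carnes and Shmoys~\cite{CS15} gave a primal-dual $2$-approximation for a single constraint. Our repair procedure for \bcip is their algorithm with an early stopping rule.

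After~\cite{GKL21}, Gupta, Kehne and Levin~\cite{GKL24} extended LearnOrCover to non-metric facility location and to set multicover. The latter is the case of \bcip with binary variables and equal non-zero coefficients within each constraint. They also reduced prophet versions of covering problems to random order. Gupta, Molinaro and Russo~\cite{GMR25} rederived the random order results from regret bounds in online convex optimization.

Section~\ref{sec:general} takes three ingredients from this line of work: a multiplicative update of the guess, sampling at a rate proportional to the money just spent, and a logarithmic measure of the remaining cost. What we add is the notion of a repair scheme, the accounting by stored samples and plans, and the schemes themselves.

\subsection{Organization}

Section~\ref{sec:general} reduces random order covering to the design of a repair scheme. Sections~\ref{sec:rosc}, \ref{sec:cip} and~\ref{sec:steiner} treat \rosc, \bcip and the two Steiner problems. Each of them relies only on Section~\ref{sec:general}.

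\section{A General Analysis of Learning and Covering}\label{sec:general}

We use the following bound on normalized gains several times.

\begin{claim}[\cite{AG11}; see also~\cite{INZ}]\label{cl:log}
If $r_0\ge r_1\ge\dots\ge r_\ell\ge0$ and $r_{\ell-1}\ge\delta>0$, then
$$\sum_{k=1}^{\ell}\frac{r_{k-1}-r_k}{r_{k-1}}\;\le\;1+\ln\frac{r_0}{\delta}.$$
\end{claim}
\begin{proof}
The last term is at most one. For $k<\ell$, the $k$-th term is at most $\ln(r_{k-1}/r_k)$, and these logarithms telescope.
\end{proof}

\begin{definition}\label{def:cut}
A \emph{cut} for a request $F$ at a point $x\in\mathbb{R}_+^V$ is a pair $(a,b)\in\mathbb{R}_+^V\times\mathbb{R}_+$ such that
$$\text{(i) } a\le c,\qquad\text{(ii) } a\cdot x\le b/2,\qquad\text{(iii) } a\cdot z\ge b\ \text{ for all } z\in F.$$
\end{definition}

The pair $(0,0)$ is always a cut. Every cut satisfies $b\le a\cdot z^*\le\opt$.

\begin{definition}\label{def:scheme}
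Let $\sigma\ge\rho\ge1$. A \emph{$(\sigma,\rho)$-repair scheme} consists of two polynomial time procedures.
\begin{itemize}
\item $\Sample(x)$ sees no request. It returns a random record $\omega$, which specifies a vector $R(\omega)\in\mathbb{Z}_+^V$ with $\Ex[c(R(\omega))]\le\sigma\, c\cdot x$.
\item $\Repair(F,x,\omega)$ is deterministic and always returns a cut $(a,b)$ for $F$ at $x$. In addition, it either \emph{fails} or returns $Y\in\mathbb{Z}_+^V$ with $R(\omega)+Y\in F$ and $c(Y)\le\rho b$.
\end{itemize}
For all $F$ and $x$, the probability of failure over $\omega=\Sample(x)$ must be at most $1/2$. It must be zero when $x=0$.
\end{definition}

The algorithm \algro is given below. It keeps an estimate $\beta$ of $\opt$, a fractional guess $x$ of cost $\beta$, and a list $L$ of the samples it has bought. A \emph{plan} for a request $F$ is a vector $Y$ returned by $\Repair(F,x',\omega')$ for some $(x',\omega')\in L$. Since $R(\omega')$ has been bought, buying any plan meets $F$. The first entry of $L$ costs nothing and guarantees that a plan exists.

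\begin{algorithm}[h!]\caption{\algro}
\textbf{INPUT}: Costs $c$, a $(\sigma,\rho)$-repair scheme, and requests arriving online.
\begin{algorithmic}[1]
\State $L\gets\{(0,\Sample(0))\}$, $\beta\gets\min_vc_v$, $B\gets0$, and $\xi_v\gets1/c_v$ for all $v$.
\For{each arriving request $F$}
\State $x\gets\beta\,\xi/(c\cdot\xi)$.
\State Buy the cheapest plan for $F$, and let $p$ be its cost.\label{ln:plan}
\State With probability $\min\{1,p/(\sigma\beta)\}$: draw $\omega\gets\Sample(x)$, buy $R(\omega)$, and add $(x,\omega)$ to $L$.\label{ln:store}
\State Draw a fresh $\omega'\gets\Sample(x)$ without buying it. Let $(a,b)$ be the cut from $\Repair(F,x,\omega')$.\label{ln:test}
\State $B\gets B+b$, and $\xi_v\gets\xi_v(1+a_v/c_v)$ for all $v$.
\If{$p>\sigma\beta$ or $B>6\beta\ln n$}\label{ln:end}
\State Double $\beta$ once, and then keep doubling it while $p>\sigma\beta$.
\State $B\gets0$, and $\xi_v\gets1/c_v$ for all $v$.
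\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given a $(\sigma,\rho)$-repair scheme, \algro is $O(\sigma\log m+\rho\log n)$-competitive in random order.
\end{theorem}

Every plan costs at most $\rho\cdot\opt$. So nothing is bought if $\opt=0$, and we may assume $\opt\ge\min_vc_v$. A \emph{step} is the processing of one request. A \emph{phase} consists of the steps that begin with the same value of $\beta$. We first bound the estimates by the usual argument for multiplicative updates~\cite{Lit88,GKL21}. This part holds for every arrival order.

\begin{proposition}\label{prop:beta}
We always have $\beta\le2\,\opt$. Hence the possible values of $\beta$ sum to at most $4\,\opt$.
\end{proposition}
\begin{proof}
Consider a phase with $\beta\ge\opt$, and let
$$\Psi:=\sum_vc_vz^*_v\,\ln\frac{c_v\xi_v}{c\cdot\xi}.$$
Then $\Psi=-\opt\cdot\ln n$ when the phase starts, and $\Psi\le0$ throughout. An update multiplies $c\cdot\xi$ by $1+a\cdot x/\beta$. By (i) we have $a_v/c_v\in[0,1]$, and so $\ln(1+a_v/c_v)\ge(a_v/c_v)\ln2$. Using (ii) and (iii), the update raises $\Psi$ by at least
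\begin{equation}\label{eq:learn}
(a\cdot z^*)\ln2-\opt\cdot\frac{a\cdot x}{\beta}\;\ge\;b\ln2-\frac b2\;\ge\;\frac b6.
\end{equation}
Thus $B\le6\,\opt\ln n\le6\beta\ln n$ during this phase. Also $p\le\rho\,\opt\le\sigma\beta$. So the condition in Line~\ref{ln:end} is never met.

It follows that the first doubling at the end of a phase is applied to a value below $\opt$. So is each further doubling, because it requires $\beta<p/\sigma\le\opt$.
\end{proof}

Write $p_t$ and $b_t$ for the values of $p$ and $b$ in step $t$. If this step belongs to the phase with estimate $\beta$, let $q_t:=\min\{p_t,\sigma\beta\}$. The next lemma is the only place where we use the random order.

\begin{lemma}\label{lem:key}
Condition on the history up to the start of a phase with estimate $\beta$. Summing over the steps of this phase,
$$\Ex\Big[\sum_tq_t\Big]\;\le\;\sigma\beta\,(5+2\ln m)+12\rho\beta\ln n.$$
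\end{lemma}
\begin{proof}
Let $U_t$ be the collection of requests that have not arrived before step $t$. The list $L$ defines plans for these requests too, although the algorithm has not seen them. For $F\in U_t$, let $q_t(F)$ be the smaller of $\sigma\beta$ and the cost of the cheapest plan for $F$ at the start of step $t$. Set
$$W_t:=\sum_{F\in U_t}q_t(F).$$
If $t$ is the last step of the phase, we define $W_{t+1}$ using the same $\beta$. Plans are never lost, and the arriving request leaves $U_t$. Therefore
\begin{equation}\label{eq:drop}
W_t-W_{t+1}\;\ge\;q_t.
\end{equation}

Call step $t$ \emph{active} if it belongs to the phase and $W_t>\sigma\beta$. This is determined by the history before step $t$, and the active steps form a prefix of the phase. We estimate the total normalized gain
$$\Delta:=\sum_{t\text{ active}}\frac{W_t-W_{t+1}}{W_t}$$
in two ways.

\paragraph{Upper bound for $\Delta$.} In every active step, $\sigma\beta<W_t\le m\sigma\beta$. So Claim~\ref{cl:log} gives
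\begin{equation}\label{eq:upper}
\Delta\;\le\;1+\ln m.
\end{equation}

\paragraph{Lower bound for $\Delta$.} Let $d_t:=\min\{\rho b_t,\sigma\beta\}$. Condition on the history before an active step $t$. This fixes $x$, $U_t$ and all values $q_t(F)$. For $F\in U_t$, let $d(F)$ be the expectation of $\min\{\rho b,\sigma\beta\}$, where $(a,b)$ is the cut returned by $\Repair(F,x,\Sample(x))$. Put $D:=\sum_{F\in U_t}d(F)$. The arriving request is uniform in $U_t$, so
$$\Ex[q_t]=\frac{W_t}{|U_t|}\qquad\text{and}\qquad\Ex[d_t]=\frac{D}{|U_t|}.$$

Line~\ref{ln:store} stores a sample with probability $\Ex[q_t]/(\sigma\beta)$. Given that it does, $\omega$ is distributed as $\Sample(x)$. Fix $F\in U_t$ and consider $\Repair(F,x,\omega)$. If it fails, then $F$ contributes at most $q_t(F)$ to $W_{t+1}$. If it succeeds with cut $(a,b)$, then $F$ contributes at most $\min\{\rho b,\sigma\beta\}$. Both bounds also hold for the arriving request, which contributes nothing.

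Hence, given that a sample is stored, the expectation of $W_{t+1}$ is at most $W_t/2+D$. In the other case $W_{t+1}\le W_t$. It follows that
$$\Ex\left[\frac{W_t-W_{t+1}}{W_t}\right]\;\ge\;\frac{W_t}{|U_t|\,\sigma\beta}\cdot\frac{W_t/2-D}{W_t}\;=\;\frac{\Ex[q_t]/2-\Ex[d_t]}{\sigma\beta}.$$
We now remove the conditioning and add over the at most $m$ steps:
\begin{equation}\label{eq:lower}
\sigma\beta\cdot\Ex[\Delta]\;\ge\;\frac12\,\Ex\Big[\sum_{t\text{ active}}q_t\Big]-\Ex\Big[\sum_{t\text{ active}}d_t\Big].
\end{equation}

Before the last step of the phase we have $B\le6\beta\ln n$. So $\sum_td_t\le6\rho\beta\ln n+\sigma\beta$ in every outcome. Together with \eqref{eq:upper} and \eqref{eq:lower}, this gives
$$\Ex\Big[\sum_{t\text{ active}}q_t\Big]\;\le\;\sigma\beta\,(4+2\ln m)+12\rho\beta\ln n.$$
By \eqref{eq:drop}, the remaining steps of the phase add at most $\sigma\beta$.
\end{proof}

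\begin{proof}[Proof of Theorem~\ref{thm:main}]
Line~\ref{ln:plan} costs $q_t$ unless $p_t>\sigma\beta$. In that case the phase ends, and $p_t\le\sigma\beta'$ for the next estimate $\beta'$. By Proposition~\ref{prop:beta}, these exceptional plans cost at most $4\sigma\,\opt$ in total. Given $q_t$, Line~\ref{ln:store} has expected cost at most $\frac{q_t}{\sigma\beta}\cdot\sigma\,c\cdot x=q_t$. Adding the bound of Lemma~\ref{lem:key} over all possible estimates, the expected total cost is at most
$$4\sigma\,\opt+2\cdot4\,\opt\cdot\big(\sigma(5+2\ln m)+12\rho\ln n\big)\;=\;O(\sigma\log m+\rho\log n)\cdot\opt.\qedhere$$
\end{proof}

The reduction of~\cite{GKL24} to the prophet setting takes a simple form here.

\begin{corollary}\label{cor:prophet}
Suppose that requests $F_1,\dots,F_m$ are drawn independently from unknown distributions and arrive in any order. Suppose that one independent copy $F_i'$ of each $F_i$ is given in advance. Then a $(\sigma,\rho)$-repair scheme yields an online algorithm of expected cost $O(\sigma\log m+\rho\log n)\cdot\Ex[\opt]$.
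\end{corollary}
\begin{proof}
Run \algro on the copies in random order. Then freeze $L$, and serve each $F_i$ by its cheapest plan. Condition on the order of the copies and on the run before $F_i'$ arrives. Under this conditioning $F_i$ and $F_i'$ have the same distribution, and afterwards $L$ only grows. So the expected cost of the plan for $F_i$ is at most that of the plan bought for $F_i'$. The total is at most twice the expected cost of the run, and the copies have the same expected optimum as the real requests.
\end{proof}

\section{Random Order Submodular Cover}\label{sec:rosc}

Let $\gamma:=1+\ln\frac1\eps$. The procedure $\Sample(x)$ gives each element $v$ an independent exponential time $T_v$ of rate $x_v$, with $T_v=\infty$ if $x_v=0$. The record $\omega$ consists of these times, and $R:=\{v:T_v\le4\gamma\}$. Since $\Pr[v\in R]\le4\gamma x_v$, we have $\Ex[c(R)]\le4\gamma\,c\cdot x$.

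For a request $f$ and a set $A$ with $f(A)<1$, define the normalized gains
$$g^A_v:=\frac{f(A\cup\{v\})-f(A)}{1-f(A)}\qquad\text{for } v\in V.$$
If $f(S)=1$, then monotonicity and submodularity give
\begin{equation}\label{eq:wolsey}
\sum_{v\in S}g^A_v\;\ge\;\frac{f(A\cup S)-f(A)}{1-f(A)}\;=\;1.
\end{equation}
In particular some $g^A_v$ is positive.

\begin{algorithm}[h!]\caption{\Repair for \rosc}
\textbf{INPUT}: Function $f$, point $x$, and times $\{T_v\}$.
\begin{algorithmic}[1]
\State $A\gets\emptyset$, $Y\gets\emptyset$, $(a,b)\gets(0,0)$.
\While{$f(A)<1$}
\If{$g^A\cdot x>1/2$}\Comment{free move}
\State Let $v\notin A$ have the smallest time $T_v$.
\State If $T_v>4\gamma$, return $(a,b)$ and fail.\label{ln:fail}
\Else\Comment{paid move}
\State Let $v$ minimize $c_v/g^A_v$ subject to $g^A_v>0$, and let $\lambda$ be this minimum.
\State Add $v$ to $Y$. If $\lambda>b$, set $(a,b)\gets(\lambda g^A,\lambda)$.
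\EndIf
\State Add $v$ to $A$.
\EndWhile
\end{algorithmic}
\textbf{OUTPUT}: The pair $(a,b)$ and the set $Y$.
\end{algorithm}

Theorem~\ref{thm:rosc} follows from Theorem~\ref{thm:main} and the next lemma.

\begin{lemma}
These procedures form a $(4\gamma,\gamma)$-repair scheme for \rosc.
\end{lemma}
\begin{proof}
Each move adds a new element to $A$, so there are at most $n$ moves. In a paid move, $(\lambda g^A,\lambda)$ is a cut. Indeed, (i) holds by the choice of $\lambda$, (ii) holds because $g^A\cdot x\le1/2$, and (iii) follows from \eqref{eq:wolsey}. So the returned pair is always a cut.

Define the \emph{gain} of a move to be $g^A_v$, where $v$ is the element it adds to $A$. Whenever $f(A)<1$, some marginal value is positive, and so $1-f(A)\ge\eps$. We apply Claim~\ref{cl:log} to the successive values of $1-f(A)$ and get
\begin{equation}\label{eq:gain}
\text{total gain of all moves}\;\le\;\gamma.
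\end{equation}

\paragraph{Cost of the paid moves.} A paid move costs $c_v=\lambda g^A_v$, and its $\lambda$ is at most the final value of $b$. So \eqref{eq:gain} gives $c(Y)\le\gamma b$. If the procedure does not fail, the final set $A$ is contained in $R\cup Y$, and hence $f(R\cup Y)=1$.

\paragraph{Probability of failure.} When $x=0$ all moves are paid, so there is no failure. In general, consider the run with Line~\ref{ln:fail} deleted. Inequality \eqref{eq:gain} holds for this run too. Let $\tau$ be the time $T_v$ of the element taken in the latest free move, with $\tau=0$ initially. The real run fails exactly when the final value of $\tau$ exceeds $4\gamma$.

Condition on the run up to some free move. All that has been revealed about the elements outside $A$ is that their times exceed $\tau$. So the variables $T_v-\tau$ for $v\notin A$ are independent exponentials of rates $x_v$. Let $\Lambda:=\sum_{v\notin A}x_v$. The move increases $\tau$ by $1/\Lambda$ in expectation. It selects $v$ with probability $x_v/\Lambda$, so its expected gain is $g^A\cdot x/\Lambda>1/(2\Lambda)$.

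Adding over the free moves, the expected final value of $\tau$ is at most twice their expected total gain. This is at most $2\gamma$ by \eqref{eq:gain}. By Markov's inequality, the run fails with probability at most $1/2$.
\end{proof}

\section{Covering Integer Programs with Box Constraints}\label{sec:cip}

Here $\Sample(x)$ rounds each number $8x_v$ independently to one of its neighboring integers, preserving its mean. It lets $R_v$ be the smaller of the result and $u_v$. Thus $\Ex[c(R)]\le8\,c\cdot x$. Let $H:=\{v:8x_v\ge u_v\}$. Since the bounds are integers, $R_v=u_v$ for all $v\in H$. For $v\notin H$ no truncation occurs, so $\Ex[R_v]=8x_v$ and $\mathrm{Var}[R_v]\le8x_v$.

Fix a request $\sum_vs_v\min\{z_v,u_v\}\ge1$. For $A\subseteq V$, let $D_A:=1-\sum_{v\in A}s_vu_v$ be the demand that remains when the variables in $A$ are at their bounds. If $D_A>0$, the normalized gain of one unit of $v$ is
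$$g^A_v:=\frac{\min\{s_v,D_A\}}{D_A}\quad\text{for }v\notin A,\qquad\qquad g^A_v:=0\quad\text{for }v\in A.$$
Every $z$ that meets the request has $\sum_{v\notin A}s_vz_v\ge D_A$. As $z$ is integral, it satisfies the Knapsack Cover inequality
\begin{equation}\label{eq:kc}
g^A\cdot z\;\ge\;1.
\end{equation}
The request can be met, so $g^A\neq0$.

\begin{algorithm}[h!]\caption{\Repair for \bcip}
\textbf{INPUT}: Coefficients $s$, point $x$, and sample $R$.
\begin{algorithmic}[1]
\State $A\gets H$, $Y\gets0$, $(a,b)\gets(0,0)$.
\While{$D_A>0$ and $g^A\cdot x\le1/2$}
\State Let $\lambda\ge0$ be the largest value with $a+\lambda g^A\le c$. Set $(a,b)\gets(a+\lambda g^A,\,b+\lambda)$.
\State Choose $v$ with $g^A_v>0$ and $a_v=c_v$.
\State Set $Y_v\gets\min\{u_v,\lceil D_A/s_v\rceil\}$, and then add $v$ to $A$.
\EndWhile
\end{algorithmic}
\textbf{OUTPUT}: The pair $(a,b)$. Also return $Y$ if $R+Y$ meets the request, and otherwise fail.
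\end{algorithm}

Theorem~\ref{thm:cip} follows from Theorem~\ref{thm:main} and the next lemma.

\begin{lemma}
These procedures form an $(8,2)$-repair scheme for \bcip.
\end{lemma}
\begin{proof}
Suppose that the loop makes $\ell\le n$ iterations. Let $A_k$ be the set $A$ at the start of iteration $k$, and let $\lambda_k$ and $v_k$ be the choices made in it. Then $a=\sum_k\lambda_kg^{A_k}$ and $b=\sum_k\lambda_k$. Property (i) is maintained by the choice of $\lambda_k$, (ii) follows from the loop condition, and (iii) follows from \eqref{eq:kc}. So $(a,b)$ is a cut.

If $Y_{v_k}<u_{v_k}$, then $s_{v_k}Y_{v_k}\ge D_{A_k}$ and the loop ends with $D_A\le0$. In particular $Y_{v_k}=u_{v_k}$ for all $k<\ell$.

\paragraph{Cost of $Y$.} Fix $k\le\ell$. We have $s_{v_\ell}(Y_{v_\ell}-1)<D_{A_\ell}$, and therefore
$$\sum_{j=k}^{\ell-1}s_{v_j}Y_{v_j}+s_{v_\ell}(Y_{v_\ell}-1)\;<\;(D_{A_k}-D_{A_\ell})+D_{A_\ell}\;=\;D_{A_k}.$$
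So the units counted on the left contribute less than one to $g^{A_k}\cdot Y$. The last unit of $v_\ell$ contributes at most one, and $v_1,\dots,v_{k-1}$ contribute nothing. Hence $g^{A_k}\cdot Y\le2$. Every variable with $Y_v>0$ has $a_v=c_v$, so
$$c(Y)\;=\;a\cdot Y\;=\;\sum_k\lambda_k\,(g^{A_k}\cdot Y)\;\le\;2b.$$

\paragraph{Probability of failure.} The loop never looks at $R$, so the final set $A$ is not random. If $D_A\le0$, then $Y$ together with the variables of $H$ at their bounds meets the request. This is the only case that occurs when $x=0$.

Otherwise $D_A>0$ and $g^A\cdot x>1/2$, and $R+Y$ has every variable of $A$ at or above its bound. The request is then met whenever $X:=g^A\cdot R$ is at least one. Since $H\subseteq A$, the mean of $X$ is $\mu=8\,g^A\cdot x>4$. Since $g^A\le1$, the variance of $X$ is at most $\mu$. Chebyshev's inequality gives
$$\Pr[X<1]\;\le\;\frac{\mu}{(\mu-1)^2}\;\le\;\frac49.\qedhere$$
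\end{proof}

\section{Steiner Trees in Random Order}\label{sec:steiner}

\subsection{Group Steiner Tree}

\paragraph{Reduction to trees.} We use the embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT04}. It produces a random rooted tree whose leaves are the points, all at the same depth. Edges at the same depth have equal length, and lengths halve from one depth to the next. Tree distances dominate the metric, and each distance is stretched by $O(\log n)$ in expectation.

Contract the path from $r$ to the top of this tree into a single root, and suppress all other vertices that have one child. The resulting tree $T$ has at most $2n$ edges, and its optimum is $O(\log n)\cdot\opt$ in expectation. Moreover,
\begin{equation}\label{eq:hst}
\text{every downward path in $T$ that starts with edge $e$ has cost at most $2c_e$.}
\end{equation}

A solution on $T$ is transferred online as follows. For each group, pick a leaf $j$ of the group whose root path in $T$ has been bought. If $j$ is not yet connected, let $w$ be its lowest ancestor in the original tree that has a connected point below it, where $r$ counts as connected. Join $j$ to such a point. This costs at most twice the length of the path from $j$ to $w$. These paths are edge-disjoint, and they lie in the purchased part of $T$. So the transfer loses a factor of two.

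It thus suffices to give an $(O(\log n),8)$-repair scheme on $T$. Theorem~\ref{thm:main} then gives ratio $O(\log n\log m)$ on $T$, which proves Theorem~\ref{thm:gst}. The elements are now the edges of $T$. Groups containing $r$ need no purchase, so a request is a set $G$ of leaves. Let $P_j$ be the path from the root to leaf $j$.

\paragraph{The scheme.} For a vertex $w$, let $y(w)$ be the minimum of $1$ and of $4x_e$ over the edges $e$ between the root and $w$. A \emph{trial} is the rounding of~\cite{GKR00}. The root is reached, and each child $w'$ of a reached vertex $w$ is reached independently with probability $y(w')/y(w)$. Thus $w$ is reached with probability $y(w)$. The procedure $\Sample(x)$ makes $N:=\lceil2(1+\ln n)\rceil$ independent trials, and $R$ consists of the edges that lead to reached vertices. So $\Ex[c(R)]\le4N\,c\cdot x$.

\Repair computes an optimal solution $(a,b)$ of the linear program
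$$D\;:=\;\max\Big\{\,b-2\,a\cdot x\;:\;0\le a\le c,\ \ \sum_{e\in P_j}a_e\ge b\ \text{ for all }j\in G\Big\}.$$
It lets $Y$ be the cheapest of the sets $P_j\setminus R$ for $j\in G$, and fails if $c(Y)>8b$.

\begin{lemma}
These procedures form a $(4N,8)$-repair scheme on $T$.
\end{lemma}
\begin{proof}
The pair $(0,0)$ is feasible, so $D\ge0$. Hence $(a,b)$ is a cut, and $D\le b$. When $x=0$, we have $b=\min_jc(P_j)$ and there is no failure. For general $x$, we show that $c(Y)\le8D$ with probability at least $1/2$.

By the minimax theorem there is a probability distribution $h$ on $G$ with
$$D=\sum_ec_e\max\{h(e)-2x_e,\,0\},\qquad\text{where }h(e):=\sum_{j:\,e\in P_j}h_j.$$
Call an edge \emph{deficient} if $h(e)>4x_e$. Then the sum of $c_eh(e)$ over deficient edges is at most $2D$. Let $w_j$ be the upper endpoint of the first deficient edge on $P_j$, or $w_j:=j$ if there is none. Let $\ell_j$ be the cost of the path from $w_j$ to $j$. By \eqref{eq:hst}, we have $\sum_jh_j\ell_j\le4D$. So the set $J:=\{j:h_j>0,\ \ell_j\le8D\}$ has probability at least $1/2$ under $h$. It suffices that some trial reaches a vertex $w_j$ with $j\in J$.

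Scale $h$ down on $J$ to obtain numbers $0<\phi_j\le h_j$ with $\sum_{j\in J}\phi_j=1/2$. Let $\Phi(w)$ be the sum of $\phi_j$ over those $j\in J$ for which $w_j$ is in the subtree of $w$. If $\Phi(w)>0$, then no edge $e$ above $w$ is deficient, and so $\Phi(w)\le h(e)\le4x_e$ for each such edge. Hence $\Phi(w)\le y(w)$ for all $w$.

We finish with a second moment calculation in the manner of~\cite{GKR00}. Consider one trial. If $w_j$ is reached, mark $j\in J$ independently with probability $\phi_j/y(w_j)$. Let $X$ be the number of marked leaves, so that $\Ex[X]=1/2$. Let $j\ne j'$, and let $w$ be the lowest common ancestor of $w_j$ and $w_{j'}$. Then
$$\Pr[\,j'\text{ marked}\mid j\text{ marked}\,]\;=\;\frac{\phi_{j'}}{y(w)}\;\le\;\frac{\phi_{j'}}{\Phi(w)}.$$
Fix $j$ and group the leaves $j'$ according to $w$. Apply Claim~\ref{cl:log} to the values of $\Phi$ from the root down to $w_j$, followed by $\phi_j$ and $0$. The last term of the sum accounts for $j$ itself. We get $\Ex[X\mid j\text{ marked}]\le1+\ln\frac1{2\phi_j}$. The numbers $2\phi_j$ form a distribution, whose entropy is at most $\ln n$. Therefore
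$$\Ex[X^2]\;\le\;\sum_{j\in J}\phi_j\Big(1+\ln\frac1{2\phi_j}\Big)\;\le\;\frac{1+\ln n}2.$$
So $\Pr[X>0]\ge\Ex[X]^2/\Ex[X^2]\ge1/N$. All $N$ trials miss with probability at most $(1-1/N)^N<1/2$.
\end{proof}

\subsection{Node-Weighted Steiner Tree}

For \nwst we let a terminal attach to earlier terminals. Let $Q$ consist of $r$ and the terminals that arrived before the current step. We make $Q$ part of the record $\omega$, with $Q=\{r\}$ for the first entry of $L$. The procedure $\Sample(x)$ puts each vertex in $R$ independently with probability $\min\{1,2x_v\}$.

Fix a terminal $i$. For each vertex $v$, let $\ell_v$ be the least cost of a set $Y_v$ such that $Y_v\cup\{v\}$ induces a connected subgraph containing $i$ and a vertex of $Q$. This is a Steiner problem with three terminals, so it can be solved by shortest path computations. Let $\theta$ be the least value with $\sum_{v:\,\ell_v\le\theta}x_v\ge1/2$, or $\theta:=\infty$ if there is none. \Repair returns
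$$b:=\min\Big\{\theta,\ \min_v(c_v+\ell_v)\Big\},\qquad a_v:=\max\{b-\ell_v,\,0\}.$$
Property (i) holds because $b\le c_v+\ell_v$. Property (ii) holds because $a_v\le b$ and the vertices with $\ell_v<\theta$ have total $x$-value below $1/2$.

If $b=c_v+\ell_v$ for some $v$, then \Repair returns $Y:=Y_v\cup\{v\}$. This always happens when $x=0$. Otherwise $b=\theta$, and it returns $Y:=Y_v$ for some $v\in R$ with $\ell_v\le\theta$. It fails if there is no such vertex, which has probability at most $1/e$. In both cases $c(Y)\le b$. Every vertex of $Q$ is already connected to $r$, so buying $Y$ in addition to $R$ meets the request. We therefore take $\sigma=2$ and $\rho=1$.

Property (iii) holds only approximately. Let $O$ be an optimal tree, and let $\pi_i:=\min_{v\in O}\ell_v$, evaluated when terminal $i$ arrives. The pair found in Line~\ref{ln:test} satisfies $a\cdot z^*\ge b-\pi_i$. The errors are small in total, by a version of an observation of Naor, Panigrahi and Singh~\cite{NPS11}.

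\begin{claim}\label{cl:centroid}
For every arrival order, $\sum_i\pi_i\le2\,\opt\cdot\log_2n$.
\end{claim}
\begin{proof}
Regard $r$ as the earliest terminal. We show by induction that for every subtree $C$ of $O$, the terminals of $C$ other than its earliest have $\sum_i\pi_i\le2\,c(C)\log_2|C|$. This is clear if $|C|=1$.

Otherwise, let $v$ be a vertex whose removal leaves components of size at most $|C|/2$. Partition $C$ into these components and $\{v\}$. Take the earliest terminal of each part that has one, and list these terminals as $i_1,i_2,\dots$ in order of arrival. For $k\ge2$, the path from $i_k$ through $v$ to $i_{k-1}$ shows that $\pi_{i_k}$ is at most the cost of the two parts containing these terminals. These bounds add up to at most $2\,c(C)$. By induction, all other terminals contribute at most $2\,c(C)(\log_2|C|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nwst}]
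Run \algro with the threshold $18\beta\ln n$ in Line~\ref{ln:end}. The plan given by the first entry of $L$ costs at most $\opt$, so we still have $p\le\rho\,\opt$. In \eqref{eq:learn}, the increase of $\Psi$ is now at least $b/6-\pi_i\ln2$. By Claim~\ref{cl:centroid}, a phase with $\beta\ge\opt$ has
$$B\;\le\;6\,(\opt\ln n+2\,\opt\ln n)\;\le\;18\beta\ln n.$$
So Proposition~\ref{prop:beta} remains true.

The proof of Lemma~\ref{lem:key} does not use (iii). It needs the records in Lines~\ref{ln:store} and~\ref{ln:test} to have the same distribution, determined by the history before the step. This holds because both use the same $x$ and $Q$. So the lemma is valid with $36$ in place of $12$. As $m\le n$, the calculation for Theorem~\ref{thm:main} gives ratio $O(\log n)$.
\end{proof}

\section{Conclusion}

We reduced online covering in random order to a task that involves only one request: complete a random sample of a fractional solution, and justify the expense by a violated inequality. Normalized gains solve this task for submodular functions and for linear constraints with bounded variables, which settles the question on box constraints from~\cite{GKL21}. By Corollary~\ref{cor:prophet}, Theorems~\ref{thm:rosc}--\ref{thm:gst} also hold in the prophet setting with one sample per distribution.

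Two questions remain. When $m$ is much larger than $n$, we do not know whether the ratio for \rosc can be lowered to $O(\log\frac2\eps\cdot\log n+\log m)$. It would also be interesting to match the offline ratio for Covering Steiner Tree, where each group asks for several of its points.

\end{document}
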